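\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ev}[1]{\langle #1\rangle}
\def\ch{{\rm ch}\,}
\def\Tr{{\rm Tr}\,}

\title{Differential hierarchy and colored HOMFLY polynomials\\ for all virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one formula which quantizes the Dolotin--Morozov hypercube of every virtual link. The resulting HOMFLY polynomial is a topological invariant, has the prescribed classical limit and reduces to Kauffman's Jones polynomial at $N=2$. For every virtual knot we prove that the reduced invariants in all antisymmetric representations $[1^r]$ are Laurent polynomials in $A$ and $q$, and that they obey the entire differential hierarchy, with $\{Aq\}$ replaced by $Aq-1$. The case $r=1$ was conjectured in \cite{BMMM}. We also extend the evolution formulae of that paper, for virtual twist and two-strand knots, from the fundamental representation to all $[1^r]$.
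\end{abstract}

\tableofcontents

\section{Introduction}

A diagram of a virtual link \cite{Kauf} contains sterile crossings in addition to the ordinary black and white ones. The Jones polynomial extends to such diagrams at once, but the ${\cal R}$-matrix construction of the HOMFLY polynomial does not. It was proposed in \cite{MMM} to use the hypercube formalism of \cite{DM} instead. It attaches a polynomial in $N$ to each resolution of the diagram, and these ``dimensions'' then have to be quantized.

In \cite{BMMM} the quantization was found by hand for small diagrams, and the evolution method gave the fundamental polynomials of virtual twist knots. The answers suggested that the reduced polynomial of any virtual knot differs from $1$ by a multiple of $(Aq-1)\{A/q\}$. A general quantization rule, topological invariance, this conjecture and the definition of colored polynomials were left open.

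Later Morozov, Morozov and Popolitov \cite{MMP1} showed that invariance amounts to the MOY relations \cite{MOY} between dimensions. They observed an additional flip rule in examples and calculated two 2-cabled polynomials. In \cite{MMP2} they found experimentally that the MOY relations leave many dimensions undetermined. For $N=3$ Kauffman and Manturov \cite{KM} had constructed an invariant in which irreducible graphs are kept as formal variables.

Our goal is to solve the four open problems together, for arbitrary diagrams. We define a dimension as the character of the homology of a Khovanov--Rozansky factorization \cite{KR} in which \emph{all} coefficients of the potential are variables. The factor $Aq-1$ then comes from the weight of the differential. The colored theory turns out to be well behaved in antisymmetric representations, whereas \cite{BMMM} examined the symmetric ones.

Several ingredients are borrowed. Factorizations of non-planar graphs, and the cone used in section \ref{classical}, appear in \cite{KRv}; see also \cite{Abel}. Generic monic potentials at fixed $N$ were studied in \cite{Kra,Wu}, whose local decompositions we use. A second grading, carried by one coefficient of the potential, was used for braid closures in \cite{KR2,Wu2}. The differential hierarchy for ordinary knots goes back to \cite{evo}, and its general form to \cite{KoM}.

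The plan is as follows. Section \ref{answers} contains the definition and the answers. Section \ref{hyper} derives the properties of the quantum hypercube. Colored polynomials are the subject of section \ref{colored}, and their differential expansion is proved in section \ref{diff}. Section \ref{series} treats the torus and twist series.

\section{The answers \label{answers}}

Throughout, $A$ and $q$ are independent variables and $\Lambda=\mathbb Z[A^{\pm1},q^{\pm1}]$. We write $\{x\}=x-x^{-1}$, $[k]=\{q^k\}/\{q\}$, $\{k\}!=\{q\}\{q^2\}\cdots\{q^k\}$ and
$$
[N-c]=\frac{\{Aq^{-c}\}}{\{q\}},\qquad
\qb{N-c}{k}=\frac{[N-c][N-c-1]\cdots[N-c-k+1]}{[k]!}.
$$
An oriented diagram has $l$ components, $s$ Seifert cycles, $n_\bullet$ black and $n_\circ$ white crossings, and $w=n_\bullet-n_\circ$. Each oriented resolution changes the number of cycles by one, so
\begin{equation}
s+w\equiv l \pmod 2. \label{parity}
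\end{equation}

\subsection{Quantization rule}

A \emph{graph} $\Gamma$ is a finite oriented graph in which every vertex $v$ has $r_v\ge1$ incoming and $r_v$ outgoing edges. We call $r_v$ the width. Loops and multiple edges are allowed, and a circle is a loop at a vertex of width one. No embedding and no cyclic orders are given.

Let $\Gamma$ have $E$ edges. Put a variable $x_\alpha$ on each edge, take $m\ge 2E$, and set
$$
W(t)=a_1t+\dots+a_mt^m,\qquad S=\mathbb C[x_1,\dots,x_E,a_1,\dots,a_m].
$$
Introduce Grassmann variables $\theta_{v,i}$, $1\le i\le r_v$, and assign the weights
\begin{equation}
x_\alpha\sim q^2,\qquad a_j\sim A^2q^{2-2j},\qquad \theta_{v,i}\sim A^{-1}q^{2i-1}. \label{weights}
\end{equation}
Let $X$ and $Y$ be the outgoing and incoming variables at $v$, regarded for the moment as independent. The first $r_v$ power sums generate all symmetric polynomials in $r_v$ variables. Hence there are homogeneous $g_{v,i}$ with
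\begin{equation}
\sum_{x\in X}W(x)-\sum_{y\in Y}W(y)=\sum_{i=1}^{r_v}f_{v,i}\,g_{v,i},
\qquad f_{v,i}=\sum_{x\in X}x^i-\sum_{y\in Y}y^i. \label{fg}
\end{equation}
The operator
$$
d=\sum_{v,i}\Big(f_{v,i}\frac{\partial}{\partial\theta_{v,i}}+g_{v,i}\,\theta_{v,i}\Big)
$$
on $S[\theta]$ has weight $Aq$. Its square is the sum of (\ref{fg}) over all vertices, which is zero. Denote its homology by $H(\Gamma)$.

The character $\ch M$ of a graded module is the sum of the weights of a homogeneous $\mathbb C$-basis. By Hilbert's syzygy theorem, the character of a finitely generated module over any of the polynomial rings below is an element of $\Lambda$ times the character of the ring. We define
\begin{equation}
\boxed{\ \ev{\Gamma}=q^{-\sum_v r_v(r_v-1)/2}\;\ch H(\Gamma)\,\prod_{j=1}^m\big(1-A^2q^{2-2j}\big)\ }
\ \in\ \{q\}^{-E}\Lambda. \label{def}
\end{equation}
For a circle $f=0$ and $g=W'(x)$. Thus $H=\theta\,S/(W'(x))$, and the value is $A^{-1}q(1-A^2)/(1-q^2)=[N]$.

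A vertex of the hypercube of a diagram ${\cal L}$ is a subset $\gamma$ of its ordinary crossings. To get the graph $\Gamma_\gamma$, turn the crossings in $\gamma$ into vertices of width two and ignore the sterile crossings. Resolve every other crossing along the orientation, keeping a vertex of width one on each of the two arcs. Our quantization rule and the hypercube sum of \cite{DM,MMP1} are
\begin{equation}
D_\gamma(A,q)=(-1)^s\,\ev{\Gamma_\gamma}(-A,q),\qquad
V^{\cal L}_\Box=\Big(\frac Aq\Big)^{w}\sum_\gamma(-q)^{n_\bullet(\gamma)-n_\circ(\gamma)}D_\gamma. \label{V}
\end{equation}

\subsection{The claims}

Denote a vertex of width two by $e$ and the sterile crossing by $P$.

\begin{theorem}\label{T1}
$V_\Box$ is an invariant of oriented virtual links, equal to the unreduced HOMFLY polynomial on ordinary links. Moreover:
\begin{itemize}
\item[(a)] The dimensions $D_\gamma$ obey the MOY relations and the flip rule $Pe=eP=-e$.
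\item[(b)] For $A=q^N$ and $q\to1$, $D_\gamma$ tends to the classical dimension $\sum_{\gamma'\subset\gamma}(-1)^{|\gamma'|}N^{c(\gamma')}$. Here $c(\gamma')$ counts the cycles obtained by making the crossings in $\gamma'$ sterile and resolving the rest.
\item[(c)] At $A=q^2$, $(-1)^{l-1}V_\Box/[2]$ is Kauffman's Jones polynomial with $t^{1/2}=q$.
\item[(d)] $\{q\}^l\big(V_\Box-[N]^l\big)\in(Aq-1)\{A/q\}\,\Lambda$.
\end{itemize}
\end{theorem}

Colored invariants $V_R$ are defined in section \ref{cables}, by inserting projectors into cables. For a knot let $v_{[1^r]}=V_{[1^r]}\big/\qb Nr$ be the reduced one. Our main result is the following.

\begin{theorem}\label{T2}
For every virtual knot there are $G_1,G_2,\ldots\in\mathbb Z[A^{\pm1},q^{\pm1}]$, independent of $r$, such that for all $r$
\begin{equation}
\boxed{\ v_{[1^r]}=1+(Aq-1)\sum_{k=1}^r\qb rk\,G_k(A,q)\prod_{i=0}^{k-1}\{Aq^{-r-i}\}.\ } \label{DE}
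\end{equation}
\end{theorem}

For $r=1$ this is the conjecture of \cite[section 6.1]{BMMM}, and Theorem \ref{T1}(d) is its version for links.

\subsection{Evolution formulae}

Let ${\cal T}_n$ be the virtual twist knot of \cite[section 4.3]{BMMM} with a black clasp, whose antiparallel braid has one sterile and $2n+1$ black crossings. A negative number means white crossings. Put
\begin{equation}
\eta_j=A^jq^{-j^2}\qb Nj\sum_{i=0}^jq^i\qb ji\qb{N-j}{i},\qquad
\omega_0=1,\qquad
\omega_j=\frac{\eta_j-\eta_{j-1}}{\qb Nj^2-\qb N{j-1}^2}. \label{omega}
\end{equation}

\begin{theorem}\label{T3}
The coefficients in (\ref{DE}) for ${\cal T}_n$, $n\in\mathbb Z$, are given by
\begin{equation}
\boxed{\ (Aq-1)G_k=\frac{A^k}{q^{k(k-1)/2}}\prod_{i=0}^{k-1}\{Aq^{1-i}\}\
\sum_{j=0}^k(-1)^j\qb kj\frac{\{Aq^{1-2j}\}\,(Aq^{1-j})^{2jn}}{\prod_{i=j-1}^{j+k-1}\{Aq^{-i}\}}\ \omega_j.\ } \label{twist}
\end{equation}
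For the closed parallel two-strand braid with one sterile and $2n$ black crossings,
\begin{equation}
v_{[1^r]}=\big(A^rq^{-r^2}\big)^{2n}\sum_{0\le j\le k\le r}(-1)^jq^{2nj(j+1)}
\frac{[2j+1]\,[k]!^2}{[k-j]!\,[k+j+1]!}\qb rk\qb{N-r}{k}. \label{torus}
\end{equation}
For the virtual trefoil $2.1$ every coefficient factorizes:
\begin{equation}
v^{2.1}_{[1^r]}=\sum_{k=0}^r\frac{(-A)^k}{q^{k(k+1)/2}}\qb rk\prod_{i=0}^{k-1}\{Aq^{-r-i}\}\big(Aq^{1-2i}-1\big). \label{trefoil}
\end{equation}
\end{theorem}

Since $\omega_1=A([N]+1)/[N+1]$, the case $k=1$ of (\ref{twist}) reads
$$
G_1=\frac{(Aq+1)-(A+q)A^{2n+1}}{q\{A\}},
$$
which is the main formula of \cite{BMMM}.

\section{The full quantum hypercube \label{hyper}}

\subsection{Independence of the choices}

We use a standard property of Koszul factorizations \cite{KR,Wu}: if the $f_i$ form a homogeneous regular sequence, the factorization depends, up to isomorphism, only on the ideal $(f_i)$ and on $\sum f_ig_i$. Indeed, a change of generators is a linear change of the $\theta_i$. Two choices of $g_i$ differ by $\sum_j s_{ij}f_j$ with $s_{ij}=-s_{ji}$, and are related by conjugation with $\exp\big(\sum_{i<j}s_{ij}\theta_i\theta_j\big)$. In particular, (\ref{def}) does not depend on the choice in (\ref{fg}).

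For an integer $N$, let $H_N(\Gamma)$ be the homology defined with the monic potential
\begin{equation}
W=t^{N+1}+a_Nt^N+\dots+a_1t, \label{monic}
\end{equation}
graded by putting $A=q^N$ in (\ref{weights}). Its even and odd parts in $\theta$ are $H_N^0$ and $H_N^1$.

\begin{lemma}\label{stable}
$\ev\Gamma$ is independent of $m\ge2E$. For $N\ge 2E$ and $\epsilon=\pm1$,
\begin{equation}
\ev\Gamma(\epsilon q^N,q)=q^{-\sum r_v(r_v-1)/2}\big(\ch H^0_N+\epsilon\,\ch H^1_N\big)\prod_{j=1}^N(1-q^{2j}). \label{fixedN}
\end{equation}
\end{lemma}

\begin{proof}
The left side of (\ref{fg}) is unchanged if $W$ is replaced by its remainder $\sum_{j=1}^{2r_v}c_jt^j$ modulo $t\prod_X(t-x)\prod_Y(t-y)$. Fix identities $\sum_X x^j-\sum_Y y^j=\sum_ih_{ij}f_{v,i}$, with $h_{ij}=\delta_{ij}$ for $j\le r_v$, and take $g_{v,i}=\sum_jh_{ij}c_j$.

With this choice $d$ depends on $W$ only through its remainder $\sum_{j=1}^{2E}b_jt^j$ modulo $t\prod_\alpha(t-x_\alpha)^2$. The difference $b_j-a_j$ is a combination of the $a_k$ with $k>2E$, whose coefficients are polynomials in $x$. Thus passing from $a_j$ to $b_j$ is a homogeneous invertible change of variables. It turns the complex into the one for $m=2E$, tensored with $\mathbb C[a_{2E+1},\dots,a_m]$. The character of this last ring cancels in (\ref{def}).

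The same substitution works for (\ref{monic}), where $a_{N+1}=1$ and all remaining variables have positive degree. Finally, by (\ref{weights}) the parity in $\theta$ equals the parity of the power of $A$. This accounts for $\epsilon$.
\end{proof}

\subsection{Special values of $A$}

\begin{lemma}\label{special}
(a) If $\Gamma$ has a vertex of width $r$, then $\ev\Gamma=0$ at $A=\pm q^N$ for $0\le N<r$.

(b) At $A=-1/q$ we have $\ev\Gamma=\prod_v[r_v]!$.

(c) $\ev\Gamma$ is unchanged when all edges are reversed.
\end{lemma}

\begin{proof}
(a) The elements $f_{v,i}$ and $g_{v,i}$ are the anticommutators of $d$ with $\theta_{v,i}$ and $\partial/\partial\theta_{v,i}$, so they annihilate $H(\Gamma)$. With the choice made above, $g_{v,i}-a_i$ involves only the $a_j$ with $j>r$. Hence $H(\Gamma)$ is finitely generated over $\mathbb C[x,a_{r+1},\dots,a_m]$, and the first $r$ factors of the product in (\ref{def}) are not cancelled.

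(b) Since $d$ has weight $Aq$,
$$
\ch S[\theta]=\ch H(\Gamma)+\Big(1+\frac1{Aq}\Big)\ch({\rm im}\,d).
$$
After multiplication by the product in (\ref{def}) all three characters lie in $\{q\}^{-E}\Lambda$. So at $A=-1/q$ we may replace $H(\Gamma)$ by $S[\theta]$. As $E=\sum r_v$, this gives
$$
\prod_v\prod_{i=1}^{r_v}q^{1-i}\,\frac{1+A^{-1}q^{2i-1}}{1-q^2}=\prod_v[r_v]!.
$$

(c) Reversal changes $(f,g)$ to $(-f,g)$. The substitution $a_j\to-a_j$ then turns the new differential into $-d$.
\end{proof}

\subsection{Local relations}

For the potential (\ref{monic}), Wu \cite{Wu} assigns factorizations to graphs with free ends whose lines carry colors $1,2,\ldots$ When all colors are $1$, these are our factorizations, with the same degree shift. We need the following results of \cite{Wu}: independence of markings, contraction of edges, and decompositions (I)--(IV).
\begin{itemize}
\item[(M1)] A vertex of width one can be erased. Any vertex is a merge followed by a split, and multiple merges or splits can be done in stages, in any order.
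\item[(M2)] A line $a+b$ which splits into $a$ and $b$ and merges back is $\qb{a+b}{a}$ times the line.
\item[(M3)] A line $a$ which merges with $b$ and splits it off again, the line $b$ closing into a loop, is $\qb{N-a}{b}$ times the line. For $a=0$ this is the value of a circle.
\item[(M4)] Two vertices $e$ joined by two oppositely directed edges equal $[N-2]\,\Gamma_0+\Gamma_1$. Here $\Gamma_0$ connects the free input of each vertex to its own free output, and $\Gamma_1$ connects it to the free output of the other vertex.
\item[(M5)] For parallel lines $r$ and $1$, passing one strand from the first to the second and back equals $[r-1]$ times the identity, plus the merge into $r+1$ followed by the split.
\end{itemize}
These are homotopy equivalences over the ring generated by the $a_j$ and the variables at the ends. Sums are direct sums, powers of $q$ are degree shifts, and shifts of parity are ignored.

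A homotopy equivalence survives tensoring with the factorization of the rest of the graph, planar or not. Consider a consequence of (M1)--(M5) which involves only lines of color $1$. By (\ref{fixedN}) with $\epsilon=1$, it holds for $\ev{\cdot}$ inside any graph at $A=q^N$ for all large $N$. Therefore it holds identically in $A$.

Let $T_r$ be the vertex of width $r$, and let $e_i$ be $e$ on the strands $i,i+1$. We obtain (M4), the factor $[N]$ for a circle, the factor $[N-1]$ for closing one strand of $e$, and
\begin{equation}
e^2=[2]\,e,\qquad T_r\,e_r\,T_r=[r-1]!\,\big(T_{r+1}+[r-1]\,T_r\big). \label{rec}
\end{equation}
For the second identity, fuse the $r-1$ parallel edges between the two copies of $T_r$ by (M1) and (M2), then apply (M5). Since the edges at a vertex are not ordered, we also have
\begin{equation}
p\,T_r=T_r\,p=T_r \label{flip}
\end{equation}
for any permutation $p$ made of sterile crossings. Taking $r=2$ in (\ref{rec}) and conjugating by the transposition $(13)$ gives
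\begin{equation}
e_1e_2e_1-e_1=T_3=e_2e_1e_2-e_2. \label{braid}
\end{equation}

\subsection{Topological invariance}

Let $U^{\cal L}$ be the result of expanding the black and white crossings as
\begin{equation}
{\cal R}=A\,(q^{-1}-e),\qquad {\cal R}^{-1}=A^{-1}(q-e) \label{R}
\end{equation}
and applying $\ev\cdot$. By (\ref{parity}) and (\ref{V}),
\begin{equation}
V^{\cal L}_\Box(A,q)=(-1)^l\,U^{\cal L}(-A,q). \label{UV}
\end{equation}
From now on we mostly work with $U$, for which (\ref{flip}) has no signs.

Moves involving sterile crossings do not change the graphs. The first Reidemeister move follows from $q^{\mp1}[N]-[N-1]=A^{\mp1}$. The parallel second move follows from $e^2=[2]e$, and the braid-like third move from this and (\ref{braid}). The antiparallel second move gives
$$
\big([N]-[2][N-1]+[N-2]\big)\Gamma_0+\Gamma_1=\Gamma_1.
$$
These moves generate all oriented moves, so $U$ and $V_\Box$ are invariants. Both satisfy the skein relation $A^{-1}{\cal R}-A{\cal R}^{-1}=-\{q\}$ and equal $[N]$ on the unknot. Hence both extend the HOMFLY polynomial.

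In the relations above, a coefficient is odd in $A$ exactly when its term changes the parity of $s$. So they hold for $D_\gamma$ unchanged. The exception is (\ref{flip}): replacing $e$ by $Pe$ changes $s$ by one and produces a minus sign. This proves Theorem \ref{T1}(a).

\subsection{Denominators}

A single dimension can have a pole of high order at $q^2=1$. Most of it cancels in the hypercube sum.

\begin{lemma}\label{poles}
For a virtual link with $l$ components, $\{q\}^l\,U^{\cal L}\in\Lambda$.
\end{lemma}

\begin{proof}
We use the cube of maps from \cite{KR}. All graphs $\Gamma_\gamma$ have the same edges, hence the same ring $S$. Label the ends of a crossing so that the Seifert resolution leads from $y_i$ to $x_i$, and put
$$
f=x_1+x_2-y_1-y_2,\qquad \xi=x_1-y_1,\qquad \zeta=x_1-y_2.
$$
The ideals belonging to $e$, to the Seifert resolution and to $P$ are $(f,\xi\zeta)$, $(f,\xi)$ and $(f,\zeta)$. Write the left side of (\ref{fg}) as $fg+\xi\zeta g'$, and let $K(\alpha,\beta)$ be the factorization with $d=\alpha\,\partial_\theta+\beta\theta$. The three local factorizations are then $K(f,g)$ tensored with
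\begin{equation}
K_e=K(\xi\zeta,g'),\qquad K_1=K(\xi,\zeta g'),\qquad K_P=K(\zeta,\xi g'). \label{three}
\end{equation}
There are morphisms
$$
\chi:K_e\to K_1,\quad(1,\theta)\mapsto(1,\zeta\theta),\qquad\qquad
\chi':K_1\to K_e,\quad(1,\theta)\mapsto(\zeta,\theta),
$$
of weights $1$ and $q^2$. Both compositions are multiplication by $\zeta$.

Use $\chi$ at black and $\chi'$ at white crossings, with the usual signs, to make $\bigoplus_\gamma H(\Gamma_\gamma)$ a bounded complex of finitely generated $S$-modules. Shift the weights so that the maps preserve them. Each vertex $e$ carries $q^{-1}$ in (\ref{def}), so the two kinds of crossings contribute $1-qe$ and $1-q^{-1}e$ to the Euler characteristic. Hence, up to a signed monomial, $U^{\cal L}$ is this Euler characteristic times $\prod_j(1-A^2q^{2-2j})$.

At each crossing $f$ acts by zero, and the opposite morphism is a null-homotopy for $\zeta$. So $x_1=y_2$ and $x_2=y_1$ on the homology of the cube. Thus all variables along one component of the link act equally, and the homology is finitely generated over $\mathbb C[a_1,\dots,a_m]$ with only $l$ variables of weight $q^2$ adjoined. Calculating the Euler characteristic from the homology proves the lemma.
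\end{proof}

\subsection{The classical limit \label{classical}}

Put a vertex of width one on every edge and take $N$ large. The monic polynomials $W'(x_\alpha)$ annihilate $H_N(\Gamma)$, so it is finitely generated over $\mathbb C[a_1,\dots,a_N]$. By (\ref{fixedN}), the limit of $\ev\Gamma(-q^N,q)$ at $q\to1$ is ${\rm rank}\,H^0_N-{\rm rank}\,H^1_N$ over this ring.

Cancelling the identity component of $\chi$ shows that its cone is homotopy equivalent to $K_P$ with reversed parity. By the exact sequence of the cone, the difference of ranks obeys $e=1+P$. On a union of $c$ circles it equals $(-N)^c$. Therefore
$$
D_\gamma\ \longrightarrow\ (-1)^s\sum_{\gamma'\subset\gamma}(-N)^{c(\gamma')}
=\sum_{\gamma'\subset\gamma}(-1)^{|\gamma'|}N^{c(\gamma')},
$$
because $c(\gamma')\equiv s+|\gamma'|\pmod 2$. The Laurent coefficients of $D_\gamma(q^N,q)$ in $\log q$ are polynomials in $N$, so the result extends to all $N$. This proves Theorem \ref{T1}(b).

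\section{On colored HOMFLY for virtual knots \label{colored}}

\subsection{Cables and projectors \label{cables}}

In cables we use the framed crossing $\sigma=q^{-1}-e$. The $e_i$ satisfy the relations of the Hecke algebra ${\cal H}_r$ over $\mathbb Q(q)$. For a knot diagram and $z\in{\cal H}_r$, let $U(z)$ be the value of its $r$-cable with $z$ inserted. A braid can be carried around the cable, through crossings of all three kinds, so $U(zz')=U(z'z)$.

Let $\pi_R$ be a minimal idempotent for the Young diagram $R$, and let $\kappa_R$ be the monomial by which a black kink multiplies it. Put
$$
U_R=\kappa_R^{-w}\,U(\pi_R),\qquad V_R(A,q)=(-1)^{|R|}\,U_R(-A,q).
$$
These are topological invariants: the prefactor compensates the first Reidemeister move, and every other move induces framed moves of the cable. By (\ref{UV}), $V_R$ is also what the same cabling procedure produces from $V_\Box$.

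Since $U(z)$ is a trace, a diagram with $w=0$ satisfies
\begin{equation}
V_{\Box^{\otimes r}}=\sum_{|R|=r}m_R\,V_R,
\end{equation}
where $m_R$ is the number of standard tableaux. Thus cabled polynomials do decompose into colored ones, as asked in \cite[section 7.1]{BMMM}.

Relation (\ref{rec}) is the usual recursion for the antisymmetrizer, so
$$
\pi_r:=\pi_{[1^r]}=T_r/[r]!.
$$
We realize a line of color $a$ as $a$ strands carrying $\pi_a$. The split of $a+b$ is $\pi_{a+b}$, and the merge is $\qb{a+b}a\pi_{a+b}$. Graphs made of these pieces are called webs. By (\ref{flip}), the value of a web does not depend on the order of the legs at its vertices.

Every identity of ordinary HOMFLY skein theory holds inside a virtual diagram. These identities include (M1)--(M3) and the following expansions of crossings \cite{MOY,CKM}. A crossing of colors $a\ge b$ is a sum of square webs labelled by $k=0,\dots,b$, whose coefficients are signed powers of $q$. In the $k$-th square the line $b$ hands $k$ strands to the line $a$ and then receives $a-b+k$ strands back. For $a=b=r$ call this square $L_k$. With the framing factor included,
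\begin{equation}
{\cal R}_r^{\pm1}=\big(A^rq^{-r^2}\big)^{\pm1}\sum_{k=0}^r(-q)^{\pm k}L_k. \label{Rr}
\end{equation}

\subsection{Polynomiality}

Write $u_r=U_{[1^r]}\big/\qb Nr$ and $u_0=1$. Then $v_{[1^r]}(A,q)=u_r(-A,q)$.

\begin{lemma}\label{poly}
For every virtual knot, $u_r\in\Lambda$.
\end{lemma}

\begin{proof}
We pass to power sums, as is done for ordinary links in \cite{CLPZ}. Modulo commutators, $\bigoplus_r{\cal H}_r$ is the ring of symmetric functions, with juxtaposition as the product. Here $\pi_r$ is the elementary symmetric function, and the power sum $p_k$ is given by \cite{Mor}
$$
[k]\,p_k=\sum_{i=0}^{k-1}\sigma_1\cdots\sigma_i\,\sigma_{i+1}^{-1}\cdots\sigma_{k-1}^{-1}.
$$
Each of these braids permutes its strands cyclically. So for a partition $\mu$ of $r$ with $\ell$ parts, $U(p_\mu)\prod_i[\mu_i]$ is a sum of framed values of $\ell$-component links. Lemma \ref{poles} gives $U(p_\mu)\prod_i\{q^{\mu_i}\}\in\Lambda$.

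The product $\prod_i\{q^{\mu_i}\}$ divides $\{r\}!$, and $\pi_r$ is a rational combination of the $p_\mu$. Hence $\{r\}!\,U_{[1^r]}\in\mathbb Q[A^{\pm1},q^{\pm1}]$. By (\ref{def}), this expression is also an element of $\Lambda$ divided by a power of $\{q\}$, so it lies in $\Lambda$ by Gauss's lemma. Every graph in its expansion contains $T_r$. By Lemma \ref{special}(a) it is therefore divisible by $\prod_{i<r}\{Aq^{-i}\}=\{r\}!\qb Nr$.
\end{proof}

\subsection{Lines of color $N$}

In this subsection $N\ge1$ is an integer and $A=\epsilon q^N$ with $\epsilon=\pm1$. By Lemma \ref{special}(a), any web with a color greater than $N$ vanishes.

For $0\le j\le N$ let $\rho_j$ be the following web, with inputs $N,j$ and outputs $N,j$. The input $N$ splits into the output $j$ and a line $N-j$. That line merges with the input $j$ to form the output $N$.

\begin{lemma}\label{rho}
Inside any web, $\rho_j=\epsilon^j\cdot{\rm id}$, where ${\rm id}$ joins $N$ to $N$ and $j$ to $j$.
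\end{lemma}

\begin{proof}
In the expansion of a crossing of colors $N$ and $j$ only the term $k=0$ survives. So both the black and the white crossing are non-zero multiples of $\rho_j$.

Compose in the antiparallel channel: join the output $N$ of the first factor to the input $N$ of the second, and the output $j$ of the second to the input $j$ of the first. The second Reidemeister move says that $\rho_j$ is invertible for this composition. On the other hand, the middle of $\rho_j\circ\rho_j$ is the loop (M3) with $a=N-j$ and $b=j$, whose value at $A=\epsilon q^N$ is $\epsilon^j$. Thus $\rho_j\circ\rho_j=\epsilon^j\rho_j$, and we cancel one factor.
\end{proof}

The next statement is known for planar webs with $\epsilon=1$ \cite{Wu3}.

\begin{lemma}\label{reverse}
Let $Z$ be an oriented cycle in a closed trivalent web, with no repeated vertices and with colors at most $N$. Reverse $Z$ and replace each of its colors $c$ by $N-c$. Then the value of the web is multiplied by $\epsilon^{N+\tau}$, where $\tau$ is the total color of the lines that split off from $Z$.
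\end{lemma}

\begin{proof}
For a circle without vertices this follows from (M3). Otherwise insert, in every edge $c$ of $Z$, the loop (M3) with $b=N-c$. This costs $\epsilon^{b}$. It creates a short line $N$, with a line $b$ running backwards beside it.

Consider the piece between two consecutive lines $N$. It contains one vertex of $Z$, preceded by the color $c=N-b$ and followed by $c'=N-b'$.

If a line $k$ splits off there, then $b'=b+k$. By (M1) we may first split $N$ into $c'$ and $b'$, and then $b'$ into $b$ and $k$. The piece now contains $\rho_{b'}$. By Lemma \ref{rho} it equals $\epsilon^{b+k}$ times a through line $N$ together with the reversed vertex $b'\to(b,k)$.

If a line $k$ merges there, then $b=b'+k$. We first merge $b'$ with $k$. The piece contains $\rho_b$, and equals $\epsilon^b$ times a through line $N$ together with the reversed vertex $(b',k)\to b$.

The factors $\epsilon^b$ cancel those of the insertions. What remains is $\epsilon^\tau$ times the new web and a separate circle of color $N$, whose value is $\epsilon^N$.
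\end{proof}

\begin{lemma}\label{dual}
For every virtual knot and $0\le r\le N$, we have $u_r=u_{N-r}$ at $A=\pm q^N$.
\end{lemma}

\begin{proof}
Expand all crossings by (\ref{Rr}). For both colors $r$ and $N-r$, only the terms with $k\le\min(r,N-r)$ contribute. In each resulting web the $s$ Seifert cycles run along the sides of the squares. They are disjoint and have no repeated vertices.

Apply Lemma \ref{reverse} to each of them. A square with sides $r\mp k$ becomes a square with the same rungs and with reversed sides $N-r\pm k$. This is $L_k$ of color $N-r$, rotated through $180^\circ$. Every square has two rungs of color $k$, so the total $\tau$ is even and the web acquires the factor $\epsilon^{Ns}$.

The prefactor in (\ref{Rr}) equals $\epsilon^rq^{r(N-r)}$. Changing $r$ to $N-r$ in all prefactors gives $\epsilon^{Nw}$. By (\ref{parity}), $U_{[1^r]}$ is therefore $\epsilon^N$ times $U_{[1^{N-r}]}$ of the reversed knot. Reversal does not matter, by Lemma \ref{special}(c) applied to the cable. The non-zero values of the unknot in the two colors differ by the same factor $\epsilon^N$.
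\end{proof}

\subsection{Reduction to Jones}

Take $A=q^2$ and draw each vertex $e$ of $\Gamma_\gamma$ as a merge and a split joined by a line of color $2$. The thin edges form the $\nu(\gamma)$ loops of Kauffman's resolution, and merges and splits alternate along each loop. By Lemma \ref{rho} with $j=N=2$, the thick lines may be reconnected arbitrarily. Join each merge to the next split on its own loop and remove them by (M3), each time with the factor $1$. This leaves $\ev{\Gamma_\gamma}(q^2,q)=[2]^{\nu(\gamma)}$.

All weights (\ref{weights}) have even total degree, so $\ev{\Gamma_\gamma}(-A,-q)=(-1)^{|\gamma|}\ev{\Gamma_\gamma}(A,q)$. Hence $D_\gamma(q^2,q)=(-1)^{s+|\gamma|}(-[2])^{\nu(\gamma)}$ and
$$
V_\Box(q^2,q)=(-1)^l(-q)^w\sum_\gamma q^{n_\bullet(\gamma)-n_\circ(\gamma)}(-[2])^{\nu(\gamma)}.
$$
This is $(-1)^l$ times Kauffman's state sum \cite{Kauf}, normalized to $-[2]$ on the unknot. Theorem \ref{T1}(c) follows.

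\section{Differential expansion \label{diff}}

\subsection{The factor $Aq-1$}

By Lemma \ref{special}(b), at $A=-1/q$ we can replace every $e$ by the number $[2]$ and every $\pi_r$ by $1$. Then (\ref{R}) gives ${\cal R}^{\pm1}=1$, so $U^{\cal L}=1$ for every link. Using a knot diagram with $w=0$ we likewise get $U_{[1^r]}=1$, in particular for the unknot. Together with Lemma \ref{poly}, this shows that
\begin{equation}
\phi_r:=\frac{v_{[1^r]}-1}{Aq-1}\in\Lambda,\qquad \phi_0=0. \label{phi}
\end{equation}

For links we have found $V_\Box=(-1)^l=[N]^l$ at $A=1/q$. At $A=\epsilon q$ only $\gamma=\emptyset$ contributes, by Lemma \ref{special}(a), and $V_\Box=\epsilon^{w+s}=[N]^l$. With Lemma \ref{poles} this proves Theorem \ref{T1}(d), and completes the proof of Theorem \ref{T1}.

\subsection{All levels of the hierarchy}

Put $z_r=-Aq^{-2r}-A^{-1}q^{2r}$. Then
$$
z_r-z_i=\{Aq^{-r-i}\}\{q^{r-i}\},\qquad
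\prod_{i=0}^{k-1}(z_r-z_i)=\{k\}!\,\qb rk\prod_{i=0}^{k-1}\{Aq^{-r-i}\}.
$$
So (\ref{DE}) is Newton's interpolation formula for the values $\phi_r$ at the nodes $z_r$. It holds with
\begin{equation}
G_k=\{k\}!\sum_{j=0}^k\frac{\phi_j}{\prod_{i\ne j}(z_j-z_i)}
=\sum_{j=0}^k(-1)^{k-j}\qb kj\frac{\phi_j}{\prod_{i\ne j}\{Aq^{-i-j}\}}, \label{G}
\end{equation}
where the products run over $0\le i\le k$. It remains to show that $G_k\in\Lambda$.

By (\ref{phi}) and the second expression in (\ref{G}), the only possible denominators of $G_k$ are the simple factors $A\mp q^N$ with $N\ge1$. At $A=\pm q^N$ the nodes coincide only in the disjoint pairs $z_j=z_{j'}$ with $j+j'=N$. Such a pair contributes
$$
\frac{\{k\}!}{z_j-z_{j'}}\left(\frac{\phi_j}{\prod_{i\ne j,j'}(z_j-z_i)}-\frac{\phi_{j'}}{\prod_{i\ne j,j'}(z_{j'}-z_i)}\right).
$$
By Lemma \ref{dual}, $\phi_j=\phi_{j'}$ there, so the bracket vanishes and the pole cancels. The factors $A\mp q^N$ are monic in $A$, hence $G_k\in\Lambda$. Theorem \ref{T2} is proved.

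\section{Torus and twist knot series \label{series}}

\subsection{Two parallel strands}

Close the square $L_k$ through one sterile crossing. As an abstract web, the result is a circle of color $r+k$ which splits into three lines $k$, $k$, $r-k$ and merges back. By (M1)--(M3),
\begin{equation}
\Tr(PL_k)=\qb N{r+k}\frac{[r+k]!}{[k]!^2\,[r-k]!}=\qb Nr\qb rk\qb{N-r}k. \label{PL}
\end{equation}

The product $[1^r]\otimes[1^r]$ is the sum of the representations $[2^{r-j}1^{2j}]$, $0\le j\le r$. By quantum skew Howe duality \cite{CKM}, the $j$-th summand corresponds to the zero weight of spin $j$. On it
$$
{\cal R}_r=(-1)^jA^rq^{j(j+1)-r^2},\qquad
L_k=\qb jk\qb{j+k}k=\frac1{[k]!^2}\prod_{i=0}^{k-1}\big([j][j+1]-[i][i+1]\big).
$$
Newton's formula at the nodes $[j][j+1]$ gives ${\cal R}_r^{2n}=(A^rq^{-r^2})^{2n}\sum_kt_kL_k$, with
$$
t_k=\sum_{j=0}^k(-1)^{k-j}q^{2nj(j+1)}\frac{[2j+1]\,[k]!^2}{[k-j]!\,[k+j+1]!}.
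$$
Apply (\ref{PL}), divide by $\qb Nr$ and change $A$ to $-A$. The result is (\ref{torus}).

For the trefoil we use the limit $c\to0$ of \cite[(III.8)]{GR}. With $Q=q^2$ and $(x)_k=\prod_{i<k}(1-xQ^i)$ it reads
\begin{equation}
\sum_{k=0}^r\frac{(Q^{-r})_k(b)_k}{(Q)_k}\,z^k
=b^r\sum_{k=0}^r\frac{(Q^{-r})_k(b)_k(Q/z)_k}{(Q)_k}\,Q^{-k(k-1)}\Big(\frac{zQ^{r-1}}b\Big)^k. \label{GR}
\end{equation}
At $(r,b,z)=(j,Q^{j+1},Q)$ the right side is $q^{2j(j+1)}$, and the identity says that $t_k=q^{k(k+3)/2}\{k\}!$ for $n=1$. Hence
$$
v^{2.1}_{[1^r]}=A^{2r}q^{-2r^2}\sum_{k=0}^r(-1)^kq^{k(k+3)/2}\qb rk\prod_{i=0}^{k-1}\{Aq^{-r-i}\}.
$$
This is $b^{-r}$ times the left side of (\ref{GR}) at $b=A^{-2}Q^r$, $z=Aq^3$. The right side gives (\ref{trefoil}).

\subsection{Two antiparallel strands}

Now we work over $\mathbb Q(A,q)$. The product $[1^r]\otimes\overline{[1^r]}$ is the sum of the representations $[2^j1^{N-2j}]$, $0\le j\le r$, with projectors $\Pi_j$. Their dimensions, and the eigenvalues of a pair of black crossings, are
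$$
d_j=\qb Nj^2-\qb N{j-1}^2,\qquad \mu_j=(Aq^{1-j})^{2j},
$$
with $d_0=1$. Let ${\cal Q}_r$ be one black crossing followed by a sterile one in this channel.

\begin{lemma}\label{vdim}
For all $r\ge j$, $\ \Tr({\cal Q}_r\Pi_j)=d_j\,\omega_j(-A,q)$.
\end{lemma}

\begin{proof}
Let $\iota$ be the planar web which raises both colors from $r-1$ to $r$ by one rung of color $1$. Let $\iota'$ be the same web with the two lines in the opposite order. At $q=1$ and $N\ge2r$, $\iota$ is the Lefschetz operator on forms of type $(r-1,r-1)$, which is injective. So for generic $A$ and $q$ it identifies the summands $j<r$ of the two products.

Pulling a crossing through the rung only twists lines and vertices, so ${\cal R}_r\,\iota=c\,\iota'\,{\cal R}_{r-1}$ with a scalar $c$. Apply both sides to a cup. The rung becomes the same digon on both sides, and the crossing becomes a kink of value $1$. Hence $c=1$. Further, $P\iota'=\iota P$, since these are the same abstract web. Thus ${\cal Q}_r\,\iota=\iota\,{\cal Q}_{r-1}$.

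By cyclicity of the trace, $\Tr({\cal Q}_r\Pi_j)$ is therefore independent of $r\ge j$. It follows that for $j\ge1$ it equals $\Tr{\cal Q}_j-\Tr{\cal Q}_{j-1}$, and for $j=0$ it equals $1$. But $\Tr{\cal Q}_j$ is the virtual Hopf link, which is also the parallel closure $\Tr(P{\cal R}_j)$. By (\ref{Rr}) and (\ref{PL}) its value is $\eta_j(-A,q)$.
\end{proof}

\subsection{Evolution for twist knots}

The clasp is an ordinary tangle, so it equals $\sum_jc_j\Pi_j$. The ordinary twist knot with $2n$ black crossings in the braid has the unreduced invariant $\sum_jc_jd_j\mu_j^n$. Its reduced invariant is given by (\ref{DE}) and (\ref{twist}) with every $\omega_j$ replaced by $1$. This is the formula found in \cite{evo} and proved in \cite{Kaw} (see also \cite{CLZ}), carried from $[r]$ to $[1^r]$ by $q\to1/q$. The $\mu_j$ are distinct, so the coefficient of $\mu_j^n$ in that formula is $c_jd_j\big/\qb Nr$. It is even in $A$.

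The knot ${\cal T}_n$ is obtained by inserting ${\cal Q}_r$ into the braid. By Lemma \ref{vdim},
$$
U_{[1^r]}=\sum_jc_jd_j\,\mu_j^n\,\omega_j(-A,q).
$$
After the change $A\to-A$, the net effect on the reduced invariant is $\mu_j^n\to\mu_j^n\,\omega_j$. This is (\ref{twist}), and Theorem \ref{T3} is proved.

\section{Conclusion}

Formula (\ref{def}) quantizes the hypercube of every virtual link at once. The invariant it defines has colored versions for all Young diagrams. In the representations $[1^r]$ these are polynomial after reduction, and they satisfy the differential hierarchy at every level. For twist knots the sterile crossing only multiplies the dimensions in the evolution formula by the factors $\omega_j$.

The substitution $q\to1/q$ in $v_{[1^r]}$ gives a polynomial extension to virtual knots of the HOMFLY invariant in the symmetric representation $[r]$. It differs from $1$ by a multiple of $\{Aq^r\}(A/q-1)$. This extension is not the reduced $V_{[r]}$, and it does not give Kauffman's polynomial at $N=2$. For the reduced $V_{[r]}$ itself we claim no polynomiality, and \cite[section 7.4]{BMMM} reports denominators at $r=3$.

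We also do not claim that (\ref{def}) is the only quantization with the properties of Theorem \ref{T1}. Its behaviour under mirror reflection and under connected sums of arbitrary virtual knots remains to be studied.

\end{document}
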